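# Absence of Infinite Randomness at the Transition Between Hall Plateaus

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the plateau transition of the Chalker–Coddington network, identified by Lee and Wang with the dimerization transition of the $n=0$ Hubbard chain, flows neither to classical percolation nor to infinite randomness. At the transition, the conductance of an $M\times M$ sample is bounded below with probability arbitrarily close to one, uniformly in $M$. The typical spin gap of that sample is therefore $O(1/M)$, with no logarithmic correction. The mean shot noise between corner contacts is at least $1/36$ at every size. These results follow from inequalities that hold for any network with independent link phases of bounded, positive density.

PACS numbers: 73.43.Nq, 72.15.Rn, 73.50.Td, 75.10.Jm

&nbsp;

The critical point between two integer Hall plateaus is known mainly through simulations of the Chalker–Coddington network [1]. Lee and Wang [2] mapped this network onto a half-filled $U(2n)$ Hubbard chain at $n=0$, in which changing plateaus means reversing the dimerization $R$. They argued that $R=0$ is controlled by a strong-coupling fixed point, and studied its typical and averaged correlations numerically. Later simulations refined the exponents [3] and found a broad, size-independent conductance distribution [4]. A conformal field theory has also been proposed [5]. Exact knowledge is much more limited. Marston and Tsai [6] gave a Lieb–Schultz–Mattis argument for gaplessness at $R=0$. Delocalization has been proved for random Landau Hamiltonians [7]. For the network, localization has been proved on cylinders and far from the transition [8].

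Gaplessness does not tell us what kind of fixed point is reached. It could be *classical*, as in percolation [9], where every transmission probability is 0 or 1. It could have *infinite randomness*, as do the dimerization transitions of random spin chains [10], where rare samples dominate the averages and typical correlations are far smaller. The simulations and approximate renormalization schemes [11] disfavor both possibilities, but we know of no proof that excludes them. In this paper we give one.

We use the two languages of Ref. [2]. A zigzag channel of the network is a site of the chain, and a realization of the link phases is a Hubbard–Stratonovich field. The conductance $g$ of a sample of length $L$ measures the spin correlation across it in that field. We call $\Delta_s=-(\ln g)/2L$ the spin gap of the sample. As $L\to\infty$ it tends to the smallest Lyapunov exponent.

Our first two results hold for any finite network of fixed unitary scatterers joined by directed links $k=1,\dots,N$. There are two leads, $A$ and $B$, each with as many incoming as outgoing channels. The link phases $z_k=e^{i\theta_k}$ are independent. Their densities $\rho_k$, relative to $d\theta/2\pi$, lie between constants $\rho_->0$ and $\rho_+$, and we put $\Lambda=\rho_+/\rho_-$. Uniform phases have $\Lambda=1$. The Gaussian phases of Ref. [2] have finite $\Lambda$ for every nonzero variance.

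In terms of the transmission eigenvalues $T_j$, let

$$
g=\sum_jT_j,\qquad s=\sum_jT_j(1-T_j),\qquad \mathcal T=1-\prod_j(1-T_j). \tag{1}
$$

These are the conductance, the shot noise, and the probability that at least one electron is transmitted when all incoming channels of $A$ are filled [12]. Note that $1-e^{-g}\le\mathcal T\le g$. Brackets $\langle\cdot\rangle$ and $\mathrm{Var}$ refer to the disorder, and $C$ denotes absolute constants.

**(I)** *For every such network and every continuously differentiable real function $F$,*

$$
\mathrm{Var}\,g\le 8\Lambda\langle s\rangle,\qquad \mathrm{Var}\,F(g)\le 32\Lambda\langle s\,F'(g)^2\rangle . \tag{2}
$$

**(II)** *Suppose $\langle\mathcal T\rangle\ge p>0$. Put $\delta_0=p/2$ and $\delta_{j+1}=\exp(-4\delta_j^{-9})$. Then for every $J\ge1$,*

$$
\mathrm{Prob}(\mathcal T\le\delta_J)\le \frac{C\Lambda}{pJ}. \tag{3}
$$

The essential feature of both statements is that the size and geometry of the network do not enter. For chaotic cavities, a relation between $\mathrm{Var}\,g$ and $\langle s\rangle$ is known from random matrix theory [13]. The inequalities (2) require no such ensemble.

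The third result concerns the isotropic network at $R=0$, with uniform phases and all scattering probabilities equal to $1/2$. We take a square sample with reflecting side walls and $M$ channels in each direction, corresponding to an open chain of $2M$ sites. Let $g_M$ be its conductance with full-width leads. Let $T_M$ be its transmission probability when it is contacted only at the corners.

**(III)** *With $\delta_0=1/4$ in the sequence above, for all $M$ and $J$,*

$$
\mathrm{Prob}(g_M\le\delta_J)\le\frac CJ,\qquad
\mathrm{Prob}\big(T_M\notin(\delta_J,1-\delta_J)\big)\le\frac CJ,\qquad
\langle T_M(1-T_M)\rangle\ge\frac1{36}. \tag{4}
$$

*Every limiting distribution of $T_M$ as $M\to\infty$ is symmetric about $1/2$, has no atom at 0 or 1, and has connected support.*

The last inequality in Eq. (4) excludes the classical fixed point. The first excludes infinite randomness, since no finite fraction of the samples can have $\ln g_M\to-\infty$. In the language of the chain, $\mathrm{Prob}(M\Delta_s>\lambda)\to0$ as $\lambda\to\infty$, *uniformly in $M$*. The Lieb–Schultz–Mattis scale $1/M$ thus bounds the gap in a typical field.

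There is also an off-critical consequence. At any $R$, let $\xi_{\rm av}(p)$ be the largest size at which $\langle\mathcal T\rangle\ge p$. Let $\xi_{\rm typ}(\tau)$ be the largest size at which $\mathcal T\ge\tau$ with probability at least $1/2$. By (II), $\xi_{\rm av}(p)\le\xi_{\rm typ}(\tau)\le\xi_{\rm av}(\tau/2)$ for some $\tau>0$ depending only on $p$ and $\Lambda$. The typical and average lengths differ at most by a change of threshold.

We note what is not proved. The tail bound (3) decays too slowly to control $\langle\ln g\rangle$. Result (III) concerns $L\sim M$, and gives neither the $L\to\infty$ Lyapunov spectrum nor the exponent $\nu$. Finally, we work with the network itself. The continuous-time limit of Ref. [2] at finite $U/t$ has $\Lambda\to\infty$ and is not covered.

We now turn to the proofs. Cutting every link leaves a fixed unitary matrix $V$, with lead ($l$) and internal ($i$) blocks. With $Z=\mathrm{diag}(z_k)$, the scattering matrix is

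$$
S=V_{ll}+V_{li}Z(1-V_{ii}Z)^{-1}V_{il}.
$$

It is a holomorphic contraction for $|z_k|<1$, and is unitary for almost all phases. We call a bounded function of the phases *holomorphic in $z_j$* if its Fourier series in $z_j$ has no negative powers. Products preserve this property, and all minors of $S$ have it in every variable.

Fix a link $k$ and write $z=z_k$. Cutting only this link gives a network with one extra incoming and one extra outgoing channel. Its scattering matrix has a lead block $S^0$, a column $\chi$, a row $\psi$ and a diagonal entry $d$. Closing the link again gives the rank-one formula familiar from spectral averaging [14],

$$
S=S^0+\frac{z}{1-dz}\,\chi\psi . \tag{5}
$$

Here $S^0$ and $d$ are contractions, independent of $z_k$ and holomorphic in the other phases. If $|d|=1$, then $\chi=0$. From now on a superscript 0 means evaluation at $z_k=0$, and its dependence on $k$ is understood.

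Let $O$ run over the sets of outgoing channels with as many elements as $A$ has incoming channels. Define

$$
\Psi_A(O)=\det S_{O,A},\qquad \Psi_B(O)=\pm\det S_{O^c,B},\qquad u=\det S,
$$

with the signs of the Laplace expansion $u=\sum_O\Psi_A(O)\Psi_B(O)$. On the torus, $\Psi_A$ and $\Psi_B$ are unit vectors and $|u|=1$. Equality in the Cauchy–Schwarz inequality then gives $\Psi_B=u\bar\Psi_A$.

For any real function $q(O)$, the quantum mean and variance are

$$
f=\sum_O q\,|\Psi_A|^2,\qquad v=\sum_O(q-f)^2|\Psi_A|^2 .
$$

The transmitted charge gives $(f,v)=(g,s)$. The indicator that some charge is transmitted gives $(f,v)=(\mathcal T,\mathcal T(1-\mathcal T))$ [12]. In every case

$$
fu=\sum_O q\,\Psi_A\Psi_B \tag{6}
$$

is holomorphic in all the phases.

Write $(x,y)=\sum\bar x_iy_i$. By Eq. (5), $S^{0\dagger}S=1-K$, where $K$ has rank at most one. The determinants of its $AA$ block, its $BB$ block and the whole matrix are therefore $1-\mathrm{Tr}K_{AA}$, $1-\mathrm{Tr}K_{BB}$ and $1-\mathrm{Tr}K$. The Cauchy–Binet formula now gives, for every $k$,

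$$
1=(\Psi_A^0,\Psi_A)+(\Psi_B^0,\Psi_B)-\bar u^0u . \tag{7}
$$

To sum over the links without losing a power of $N$, we use the ordering of Fourier modes due to Helson and Lowdenslager [15]. Call $H=(H_1,\dots,H_N)$ a *test family* if

$$
H_k=\sum_{n=1}^{n_0}h_{k,n}\,\bar z_k^{\,n},
$$

where $n_0$ is finite and the coefficients are bounded, independent of $z_k$, and holomorphic in $z_{k+1},\dots,z_N$. Let $\langle\cdot\rangle_k$ be the disorder average with $z_k$ made uniform. For a quantity $W$ that may depend on $k$, put

$$
[H,W]=\sum_k\langle\bar H_kW_k\rangle_k,\qquad \|H\|^2=\sum_k\langle|H_k|^2\rangle_k .
$$

Suppose that $W_k=(G_k,E)$. Here the vector $G_k$ is independent of $z_k$, holomorphic in the later phases, and obeys $|G_k|\le1$. The vector $E$ is *the same for all $k$*. Then

$$
[H,W]=\Big\langle\Big(\sum_kY_k,\,E\Big)\Big\rangle,\qquad Y_k=H_kG_k/\rho_k .
$$

For $j<k$, $Y_j$ is holomorphic in $z_k$, while $\bar H_k$ contains only positive powers of $z_k$. Hence $\langle(Y_k,Y_j)\rangle=0$. Since also $\langle|Y_k|^2\rangle\le\langle|H_k|^2\rangle_k/\rho_-$, we obtain

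$$
|[H,W]|\le\|H\|\,\|E\|_*,\qquad \|E\|_*^2\equiv\langle|E|^2\rangle/\rho_- . \tag{8}
$$

For the same reason, $[H,W]=0$ if $E$ is holomorphic in all the phases.

Conversely, test families control the variance. For any bounded real function $X$,

$$
|[H,X]|\le c\,\|H\|\ \text{ for all }H\quad\Longrightarrow\quad \mathrm{Var}\,X\le2\rho_+c^2 . \tag{9}
$$

To see this, let $X_k$ be the conditional average of $X$ given $z_1,\dots,z_k$. Take for $H_k$ the modes $\bar z_k,\dots,\bar z_k^{\,n_0}$ of $X_k$. Then $[H,X]=\|H\|^2$, so $\|H\|\le c$. The increment $X_k-X_{k-1}$ has mean square no larger than that of $X_k$ minus its constant mode in $z_k$. Because $X_k$ is real, the latter is at most $2\rho_+\lim_{n_0\to\infty}\langle|H_k|^2\rangle_k$. Summing the orthogonal increments proves Eq. (9).

We can now prove (I). Multiply Eq. (7) by $f$ and pair it with $H$. The term containing $fu$ vanishes by Eq. (6). In the other two terms we may subtract the holomorphic vectors $q\Psi_A$ and $q\Psi_B$. Thus

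$$
[H,f]=\big[H,(\Psi_A^0,(f-q)\Psi_A)\big]+\big[H,(\Psi_B^0,(f-q)\Psi_B)\big].
$$

Both $(f-q)\Psi_A$ and $(f-q)\Psi_B$ have length $\sqrt v$. Equations (8) and (9) give $\mathrm{Var}f\le8\Lambda\langle v\rangle$, which contains the first inequality in Eq. (2).

For the second, introduce the derivation

$$
\mathcal D=-i(1-\bar d\bar z)\,\partial/\partial\theta_k .
$$

By Eq. (5), every minor $\Gamma$ of $S$ equals $\Gamma^0$ plus a multiple of $z/(1-dz)$. It follows that

$$
\mathcal D\bar\Gamma=\bar\Gamma^0-\bar\Gamma,\qquad \mathcal Du=u(1-\bar u^0u), \tag{10}
$$

where the second formula uses $u=1/\bar u$. Apply $\mathcal D$ to $f=u\sum_O q\bar\Psi_A\bar\Psi_B$ and simplify with Eq. (7). The result is

$$
\mathcal Df=(\Psi_A^0,(q-f)\Psi_A)+(\Psi_B^0,(q-f)\Psi_B). \tag{11}
$$

Integration by parts in $\theta_k$ gives

$$
[H,\mathcal DW]=-[\mathcal AH,W],\qquad (\mathcal Ah)_n=n(h_n-d\,h_{n+1}),\qquad h_{n_0+1}=0 .
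$$

Using $2|h_nh_{n+1}|\le|h_n|^2+|h_{n+1}|^2$, we find a form of Hardy's inequality,

$$
\mathrm{Re}\,(h,\mathcal Ah)\ge\tfrac12|h|^2 . \tag{12}
$$

The matrix $\mathcal A$ is triangular with diagonal entries $n$. So $\mathcal A^{-1}$, and $(1+\epsilon\mathcal A)^{-1}$ for $\epsilon>0$, are polynomials in $d$, and they map test families to test families. By Eq. (12), $\|\mathcal A^{-1}H\|\le2\|H\|$. Therefore

$$
|[H,F(f)]|=\big|[\mathcal A^{-1}H,F'(f)\,\mathcal Df]\big|\le4\|H\|\,\|\sqrt v\,F'(f)\|_* .
$$

With Eq. (9), this completes the proof of (I).

To prove (II), we must separate samples with extremely small $\mathcal T$ from all the others. Write $\Psi_A=(a,\Phi)$ and $\Psi_B=(b,\Phi')$, where $a$ and $b$ are the components in which no charge is transmitted. Up to a sign, they are the determinants of the two reflection matrices. On the torus,

$$
a=u\bar b,\qquad |a|^2=|b|^2=1-\mathcal T,\qquad |\Phi|^2=|\Phi'|^2=\mathcal T,\qquad \Phi\cdot\Phi'=u\mathcal T ,
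$$

where the dot denotes the bilinear product. The Laplace expansion $u=ab+\Phi\cdot\Phi'$ also holds at $z_k=0$. Put

$$
\alpha=\bar a^0a,\qquad \beta=\bar b^0b,\qquad \eta=\overline{\Phi\cdot\Phi'^{\,0}},\qquad \eta^0=\overline{\Phi^0\cdot\Phi'^{\,0}} .
$$

Then $\bar u^0u=\alpha\beta+\eta^0ab+\bar u^0u\mathcal T$, and Eq. (7) becomes

$$
(1-\alpha)(1-\beta)=(\Phi^0,\Phi)+(\Phi'^{\,0},\Phi')-\bar u^0u\,\mathcal T-\eta^0ab . \tag{13}
$$

For $0<\tau\le1$, define

$$
\zeta=\frac{\tau}{\tau+\mathcal T},\qquad \sigma=\sqrt{\zeta(1-\zeta)} .
$$

Thus $\zeta$ is a smooth indicator of $\mathcal T\ll\tau$, and $\sigma$ is appreciable only when $\mathcal T\sim\tau$. Note that $\zeta\sqrt{\mathcal T}=\sqrt\tau\,\sigma\le\sqrt\tau$.

Some bookkeeping is useful. We say that $W$ has *size* $\omega$ if it is a finite sum of terms $(G_k,E)$ as in Eq. (8), with $|E|\le c\,\omega$ and with the constants $c$ adding up to at most one. Then $|[H,W]|\le\|H\|\,\|\omega\|_*$. Sizes multiply under products, by taking tensor products of the vectors.

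After multiplication by $\zeta$, each of the first three terms on the right of Eq. (13) has size $\sqrt\tau$. The last term is not small, because cutting one link can turn a tiny transmission into a large one. We handle it by integrating by parts.

Let $w=a^ib^j$ with $1\le i,j\le m$. We need the following facts.

- The quantity $\eta$ has size $\sqrt{\mathcal T}$, and $\eta^0$ has size 1. By Eq. (10), $\mathcal D\eta=\eta^0-\eta$.
- By Eq. (10), $\mathcal Da=u\bar b^0-\bar u^0ua$ has size 2, and so does $\mathcal Db$. Hence $\mathcal Dw$ has size $4m$.
- By Eq. (11), $\mathcal D\zeta$ has size $2\tau\sqrt{\mathcal T}/(\tau+\mathcal T)^2$.

Set $\epsilon=\sqrt\tau$ and write $H=H'+\epsilon\mathcal AH'$. Equation (12) gives $\|H'\|\le\|H\|$ and $\epsilon\|\mathcal AH'\|\le\|H\|$. In the term with $\epsilon\mathcal AH'$, move the derivative onto $\eta^0w\zeta$. In the term with $H'$, substitute

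$$
\eta^0w\zeta=\mathcal D(\eta w\zeta)+\eta w\zeta-\eta\,\mathcal D(w\zeta).
$$

This gives the exact identity

$$
[H,\eta^0w\zeta]=[H'-\mathcal AH',\,\eta w\zeta]-[H',\,(\eta+\epsilon\eta^0)\,\mathcal D(w\zeta)] .
$$

In the first bracket, $\eta w\zeta$ has size $\epsilon\sigma$, so the bracket is at most $2\|H\|\,\|\sigma\|_*$. In the second, the derivative of $\zeta$ produces terms of sizes $2\sigma^2$ and $2\zeta\sigma$, each at most $2\sigma$. The derivative of $w$ produces two terms of size $4m\sqrt\tau$. Consequently

$$
|[H,\eta^0w\zeta]|\le\|H\|\,\big(6\|\sigma\|_*+8m\|\sqrt\tau\|_*\big). \tag{14}
$$

Now multiply $\zeta$ by the identity

$$
1=\alpha^m+\beta^m-\alpha^m\beta^m+(1-\alpha)(1-\beta)\sum_{i,j=0}^{m-1}\alpha^i\beta^j
$$

and pair it with $H$. Since $a^m$, $b^m$ and $a^mb^m$ are holomorphic, $\zeta$ can be replaced by $\zeta-1$ in the first three terms. Each of them then has size $(1-\zeta)(1-\mathcal T)^{m/2}$. In each of the remaining $m^2$ terms we use Eqs. (13) and (14), absorbing $(a^0)^i(b^0)^j$ into the test family. We obtain

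$$
|[H,\zeta]|\le\|H\|\Big(3\big\|(1-\zeta)(1-\mathcal T)^{m/2}\big\|_*+6m^2\|\sigma\|_*+11m^3\|\sqrt\tau\|_*\Big).
$$

By Eq. (9), for every integer $m\ge1$,

$$
\mathrm{Var}\,\zeta\le C\Lambda\Big\{\big\langle(1-\zeta)^2(1-\mathcal T)^m\big\rangle+m^4\langle\zeta(1-\zeta)\rangle+m^6\tau\Big\}. \tag{15}
$$

It remains to choose $m$ and $\tau$. Let $Q(x)=\mathrm{Prob}(\mathcal T\le x)$. Given $\delta\le1/2$, put $\delta'=\exp(-4\delta^{-9})$ and $m=\lceil\delta^{-2}\rceil$. In every sample, $\int_0^\infty\zeta(1-\zeta)\,d\tau/\tau\le1$. The interval $[\sqrt{\delta'},\delta^{13}]$ has logarithmic length at least $\delta^{-9}$. It therefore contains a value of $\tau$ for which $\langle\zeta(1-\zeta)\rangle\le\delta^9$. With this choice, the last two terms in Eq. (15) add up to at most $80\delta$.

For $\mathcal T\le\delta'$ we have $(1-\zeta)^2\le\delta'$. For $\mathcal T>\delta$ we have $(1-\mathcal T)^m\le\delta$. The first term in Eq. (15) is thus at most $Q(\delta)-Q(\delta')+2\delta$. Moreover, $\zeta\ge3/4$ in the first of these ranges and $\zeta\le1/4$ in the second. So $\mathrm{Var}\,\zeta\ge\frac14Q(\delta')[1-Q(\delta)]$, and we arrive at

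$$
Q(\delta')\,[1-Q(\delta)]\le C\Lambda\,[\,Q(\delta)-Q(\delta')+\delta\,]. \tag{16}
$$

In words, the distribution cannot have weight on both sides of the window $(\delta',\delta]$ without having weight inside it.

If $\langle\mathcal T\rangle\ge p$, then $1-Q(\delta)\ge p/2$ for all $\delta\le p/2$. Sum Eq. (16) over $\delta=\delta_0,\dots,\delta_{J-1}$. The right side telescopes, and $\sum_j\delta_j\le1$. The left side is at least $(p/2)JQ(\delta_J)$. This proves (II).

To prove (III), we place the nodes at the integer points $(x,y)$ with $x+y$ even and $0\le x,y\le2M-2$. Links join diagonal neighbors. The zigzag between rows $y$ and $y+1$ runs to the right for odd $y$ and to the left for even $y$. Along each side, the dangling links meet in pairs just outside the square, and we join each pair into one link. Four corner channels remain: the lower left and upper right are incoming, and the other two are outgoing. The left corners form lead $A$ and the right corners form lead $B$. For this geometry $g=\mathcal T=T_M$.

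The reflection $x\leftrightarrow y$ preserves all arrows, fixes the lower left input, and exchanges the two outputs. Any two unitary $2\times2$ matrices with entries of modulus $1/\sqrt2$ differ only by phases on the rows and columns, and the uniform link phases absorb these. Hence $T_M$ and $1-T_M$ have the same distribution. This is the usual self-duality, and it gives

$$
\langle T_M\rangle=\tfrac12,\qquad \mathrm{Var}\,T_M+\langle T_M(1-T_M)\rangle=\tfrac14 .
$$

The first inequality in Eq. (2) now yields $\langle T_M(1-T_M)\rangle\ge1/36$. Result (II) with $p=1/2$, together with the symmetry, gives the second bound in Eq. (4) and excludes atoms at 0 and 1. Suppose a limiting distribution had a gap with weight on both sides. Choose a smooth step $F$ whose derivative is supported inside the gap. In the second inequality of Eq. (2), the right side would tend to zero and the left side would not, a contradiction.

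Finally, we pass to full-width leads. Cut the joined links on the left side and add their ends to lead $A$. This sets their phases to zero in $b$, which is the same as averaging $b$ over those phases. So $\langle|b|^2\rangle$ cannot increase, and $\langle\mathcal T\rangle=1-\langle|b|^2\rangle$ cannot decrease. The same argument with $a$ applies on the right side. The resulting $M$-channel sample, of length $L=2M-1$, therefore has $\langle\mathcal T\rangle\ge1/2$. Since $g_M\ge\mathcal T$, result (II) gives the first bound in Eq. (4), and the proof of (III) is complete.

&nbsp;
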